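\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Rp}{{\rm(R$_+$)}}
\newcommand{\Rm}{{\rm(R$_-$)}}

\title{The Multiplicative Lindley Recursion\\ with an Arbitrary Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We find the transient and stationary distributions of the recursion $W_{i+1}=[V_iW_i+Y_i]^+$ for an arbitrary law of the real multiplier $V_i$, provided that the positive part of $Y_i$ has a rational Laplace--Stieltjes transform. For non-negative multipliers a rational negative part suffices as well. The solution is expressed through the unreflected recursion and finitely many constants, and we prove that the linear system for these constants is always non-singular. This covers the three models of Boxma, L\"opker, Mandjes and Palmowski and Huang's extension to multipliers in $(-\infty,1]$, and it settles a solvability question of the former authors. We also give the exact stability condition. When rationality is replaced by a mild condition on the density, the transient transform is a ratio of Fredholm series. Rationality is necessary for our finite reduction if the multiplier can be negative, or takes finitely many values and is not identically zero.

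\medskip\noindent
{\bf AMS Subject Classification.} Primary: 60K25; Secondary: 60J05, 90B22.
\end{abstract}

\section{Introduction}

Let $\{V_i\}$ and $\{Y_i\}$ be independent sequences of i.i.d.\ real random variables, write $[x]^+=\max\{x,0\}$, and consider
\begin{equation}\label{rec}
W_{i+1}=[V_iW_i+Y_i]^+,\qquad i=0,1,\dots.
\end{equation}
If $V_i\equiv1$ and $Y_i=B_i-A_i$ is a service time minus an interarrival time, then $W_i$ is a waiting time in the G/G/1 queue. Its transform is determined by finitely many constants as soon as \emph{one} of $A$ and $B$ has a rational Laplace--Stieltjes transform (LST), the other being arbitrary \cite{Cohen}. Our aim is the corresponding result for a general multiplier.

The stability of \eqref{rec} was studied by Whitt \cite{Whitt}. Transforms have been found for particular multipliers. Boxma and Vlasiou \cite{BV} treat $V=\pm1$, and Boxma, Mandjes and Reed \cite{BMR} treat a constant in $(0,1)$. Boxma, L\"opker, Mandjes and Palmowski \cite{BLMP} solve three models:
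\begin{center}
\begin{tabular}{lll}
I:& $V<0$,& $B$ has a rational LST;\\
II:& $V$ is negative or a positive constant,& $A$ and $B$ have rational LSTs;\\
III:& $V$ is uniform on $[0,1]$,& $A$ is exponential.
\end{tabular}
\end{center}
Adan, Boxma and Resing \cite{ABR} allow finitely many values in $(0,1)$, with $A$ exponential. The widest class of multipliers treated so far is, to our knowledge, that of Huang \cite{Huang}, where $V\in(-\infty,1]$ and both parts of $Y$ have rational transforms. Variants with dependence or Markov modulation appear in \cite{Dim,DF}, and L\'evy-driven variants in \cite{BKP,PV}. Solutions of this kind typically contain constants that satisfy a linear system. Whether the system determines them was left open in \cite[Remark~2]{BLMP}, already for Model~I.

The contributions of this paper are as follows.
\begin{enumerate}
\item If the positive part of $Y$ has a rational LST, we obtain $\sum_i r^i\,\EE\e^{-sW_i}$ for \emph{every} law of $V$, with no assumption on the negative part of $Y$ (Theorem~\ref{thP}). For every $V\geqslant0$ we do the same when only the negative part is rational (Theorem~\ref{thN}).
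\item All our linear systems are non-singular, including those with multiple poles. In particular, this answers the question in \cite{BLMP}.
\item Under the moment assumptions of \cite{BLMP} we identify the stability region (Theorem~\ref{thStab}). We find the stationary LST in all of it, apart from the classical case $V\equiv1$ (Theorems~\ref{thPS} and~\ref{thN}).
\item For non-rational $Y$ we give a Fredholm formula (Theorem~\ref{thF}) and a converse to the first result (Theorem~\ref{thC}).
\end{enumerate}

The usual approach iterates a functional equation in the right half-plane, where it meets the poles of the transform of $Y$. We iterate only on the imaginary axis, where that transform is bounded by one. This amounts to running the unreflected recursion on the whole line, with a source chosen to reproduce the reflected process on $[0,\infty)$. The price is one Cauchy integral. The use of such a source goes back to Keilson's compensation method \cite{Keilson}. We also use the familiar fact that overshoots of rational jumps span a finite-dimensional space, which Christensen \cite{Chr} applied to autoregressive processes with a constant coefficient.

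Section~\ref{sec2} contains the notation, the stability condition and three lemmas. Sections~\ref{sec3} and~\ref{sec4} treat the two rational models, and Section~\ref{sec5} the non-rational case. Section~\ref{sec6} lists what remains open.

\section{Model description and preliminaries}\label{sec2}

Let $W_0=w\geqslant0$, and let $V,Y$ be generic copies of $V_i,Y_i$. To exclude trivial cases we assume throughout that $\PP(Y>0)>0$. As in \cite{BLMP}, put
\[
\Phi_X(s)=\EE\e^{-sX},\qquad U_W(r,s)=\sum_{i=0}^\infty r^i\,\Phi_{W_i}(s).
\]
The two rational models are defined by the following conditions, in which $N$ and $D$ are polynomials with $\deg N<\deg D=d$:
\begin{itemize}
\item[\Rp] $\EE(\e^{-sY};Y>0)=N(s)/D(s)$, and all zeros of $D$ lie in $\re s<0$;
\item[\Rm] $V\geqslant0$ a.s., $\EE(\e^{-sY};Y<0)=N(s)/D(s)$, and all zeros of $D$ lie in $\re s>0$.
\end{itemize}
The polynomials need not be coprime. We write $f\equiv g\pmod D$ if $f-g$ vanishes at each zero of $D$, to at least the multiplicity of that zero. This amounts to $d$ linear conditions.

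We begin with stability. Sufficiency in the next theorem is essentially known \cite{BLMP,Whitt}. Related recursions with $\EE\log V=0$ are studied in \cite{Bur}.

\begin{theorem}\label{thStab}
Suppose that \Rp\ or \Rm\ holds. If $V\geqslant0$ a.s., suppose also that $\EE V$ and $\EE|Y|$ are finite. A stationary distribution exists if and only if one of the following holds:
\begin{itemize}
\item[\rm(S$_1$)] $\PP(V<0)>0$;
\item[\rm(S$_2$)] $V\geqslant0$ a.s.\ and $-\infty\leqslant\EE\log V<0$;
\item[\rm(S$_3$)] $V\equiv1$ and $\EE Y<0$.
\end{itemize}
It is then unique, and $W_i$ converges weakly to it for every $w$.
\end{theorem}

\begin{proof}
The case $V\equiv1$ is classical \cite{Cohen}. Under (S$_2$) the maps $x\mapsto[Vx+Y]^+$ have an integrable value at $0$ and an integrable Lipschitz constant with negative mean logarithm. The assertion then follows from \cite[Thm.~1.1]{DiF}.

Under (S$_1$), Condition \Rp\ holds. So $Y$ has a non-zero analytic density on $(0,\infty)$ and charges every subinterval. Choose $v,M>0$ with $\PP(V\leqslant-v)>0$ and $\PP(|V|\leqslant M)>0$. The events
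\[
\{V_0<0,\,Y_0<1\},\qquad\{|V_1|\leqslant M,\,Y_1>M+1\},\qquad\{V_2\leqslant-v,\,Y_2<v\}
\]
together force $W_1<1$, $W_2>1$ and $W_3=0$, whatever $w$ is. This is Doeblin's condition.

It remains to exclude a stationary $W$ when $V>0$, $V\not\equiv1$ and $\xi=\log V$ has $\EE\xi\geqslant0$. Here $\xi$ is integrable, since $\EE V<\infty$. Take such a $W$, independent of $(V,Y)$. Let $f_t(x)=\log x-t$ for $x>\e^t$ and $f_t(x)=0$ otherwise. This function is non-decreasing with Lipschitz constant $\e^{-t}$. The difference $f_t(VW+Y)-f_t(W)$ is bounded in modulus by $|\xi|+\e^{-t}|Y|$, and its two terms have the same law. By truncating $f_t$ and using dominated convergence, we see that it has mean zero.

Put $\kappa(u)=\EE[u+\xi]^+-[u]^+$ and $T(t)=\PP(W>\e^t)$. Then
\begin{align*}
\EE\big(\kappa(\log W-t);W>0\big)&=\EE\big(f_t(VW)-f_t(VW+Y)\big)\\
&\leqslant\e^{-t}\,\EE|Y|\,\PP(VW>\e^t)\leqslant\frac{\EE|Y|}{\PP(Y>0)}\,\e^{-t}T(t).
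\end{align*}
The function $\kappa$ is continuous, it is non-negative by Jensen's inequality, and $\kappa(0)>0$. Hence there are $C,\delta>0$ with $T(t)-T(t+\delta)\leqslant C\e^{-t}T(t)$ for all $t$. Summing over $t,t+\delta,\dots$ gives $T(t)\leqslant C\e^{-t}T(t)/(1-\e^{-\delta})$. Thus $T(t)=0$ for large $t$, and $W$ is bounded. But $\PP(V\geqslant1,Y>\varepsilon)>0$ for some $\varepsilon>0$, so $VW+Y$ exceeds the essential supremum of $W$ with positive probability. This contradicts stationarity.
\end{proof}

From now on a \emph{measure} is a finite complex Borel measure on $\RR$, and $\|\cdot\|$ is the total variation norm. The transform of a measure $\eta$ is $H(s)=\hat\eta(s)=\int\e^{-sx}\eta(\dd x)$, $\re s=0$. Let $\eta_+$ and $\eta_-$ be the restrictions of $\eta$ to $[0,\infty)$ and $(-\infty,0)$. Their transforms $H^+$ and $H^-$ extend to $\re s\geqslant0$ and $\re s\leqslant0$, respectively. By Fourier inversion they are given in terms of $H$ by
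\begin{equation}\label{cauchy}
\pm H^\pm(s)=\lim_{T\to\infty}\int_{-T}^T\Big(\frac1{2\pi(s-\ii\theta)}+\frac1{4T}\Big)H(\ii\theta)\,\dd\theta,\qquad\pm\re s>0,
\end{equation}
and by continuity on the axis. The term $1/(4T)$ supplies half of the atom at zero.

We use three kernels, which act on measures from the right:
\begin{align*}
Q(x,\cdot)&=\PP([Vx+Y]^+\in\cdot\,),\qquad P(x,\cdot)=\PP(Vx+Y\in\cdot\,,\,V\geqslant0),\\
J(x,\cdot)&=1_{\{x\geqslant0\}}\,Q(x,\cdot)-P(x,\cdot\cap[0,\infty)).
\end{align*}
The kernel $Q$ belongs to \eqref{rec}. The kernel $P$ belongs to the \emph{free process} $X_{i+1}=V_iX_i+Y_i$ on $\RR$, killed at the first negative multiplier. For Borel sets $E\subset(0,\infty)$,
\begin{equation}\label{J}
J(x,E)=\begin{cases}\phantom{-}\PP(Vx+Y\in E,\,V<0),&x\geqslant0,\\-\PP(Vx+Y\in E,\,V\geqslant0),&x<0.\end{cases}
\end{equation}
In both lines $Vx\leqslant0$, so only the positive part of $Y$ matters.

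Let $G_r=\sum_{n\geqslant0}r^nP^n$ and $\Pi_n=V_0\cdots V_{n-1}$, with $\Pi_0=1$. If $\sigma$ has transform $L$, then $\sigma P$ has transform $\Phi_Y(s)\,\EE(L(Vs);V\geqslant0)$. Hence $\sigma G_r$ has transform
\begin{equation}\label{G}
\G_r[L](s)=\sum_{n=0}^\infty r^n\,\EE\Big(L(\Pi_ns)\prod_{k=0}^{n-1}\Phi_Y(\Pi_ks);\ V_0,\dots,V_{n-1}\geqslant0\Big),\qquad\re s=0.
\end{equation}
The series converges geometrically whenever $r\,\PP(V\geqslant0)<1$.

The first lemma links the free and the reflected process. It needs no rationality.

\begin{lemma}\label{key}
Let $r\in(0,1]$, and let the measures $\sigma,\eta$ satisfy $\eta=\sigma+r\eta P$.
\begin{itemize}
\item[\rm(a)] We have $\eta_+-r\eta_+Q=\sigma_+-r\eta J$.
\item[\rm(b)] Suppose that $r<1$ or $\PP(V\leqslant1)>0$. If $\sigma_-+r(\eta_+P)_-=0$, then $\eta_-=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $\eta_+=\sigma_++r(\eta P)_+$ and $\eta J=\eta_+Q-(\eta P)_+$.

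In (b), restriction to $(-\infty,0)$ gives $\eta_-=r(\eta_-P)_-$. By iteration,
\[
\|\eta_-\|\leqslant r^n\int p_n(x)\,|\eta_-|(\dd x),
\]
where $p_n(x)$ is the probability that the free process started at $x$ is alive and negative at times $1,\dots,n$. This settles the case $r<1$. For $r=1$, choose $\varepsilon>0$ with $\PP(V\leqslant1,Y>\varepsilon)>0$. On this event a negative state is killed or increases by at least $\varepsilon$. So $\lim_np_n(x)<1$ for every $x<0$, which forces $\eta_-=0$.
\end{proof}

Under \Rp\ or \Rm, let $\F$ be the space of measures with transform $a(s)/D(s)$, where $a(s)=\sum_{k=0}^da_ks^k$. Let $I=(0,\infty)$ under \Rp\ and $I=(-\infty,0)$ under \Rm. By partial fractions, $\F$ is spanned by $\delta_0$ and the densities $x^k\e^{s_jx}$ on $I$. Here $s_j$ is a zero of $D$, and $k$ is less than its multiplicity.

\begin{lemma}\label{rat}
Suppose that \Rp\ or \Rm\ holds. Let $\zeta$ be a measure on $\RR\setminus I$, and let $\gamma\in\F$ have transform $a/D$. Then $\gamma$ agrees on $I$ with the convolution of $\zeta$ and the law of $Y$ if and only if $a\equiv N\hat\zeta\pmod D$.
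\end{lemma}

\begin{proof}
By symmetry we may take $I=(0,\infty)$. Let $\rho$ be the law of $Y$ restricted to $I$, with density $f$. On $I$ the convolution equals $\zeta*\rho$, whose density is a mixture of the translates $f(\cdot+y)$, $y\geqslant0$. These lie in the span of the functions $x^k\e^{s_jx}$. So the restriction of $\zeta*\rho$ to $I$ has transform $b/D$, with $\deg b<d$.

Let $\tau$ be the restriction of $\zeta*\rho$ to $(-\infty,0]$. On the imaginary axis $N\hat\zeta-b=D\hat\tau$. Both sides are analytic in $\re s<0$ and continuous up to the axis, so the identity holds in that half-plane. Thus $b\equiv N\hat\zeta\pmod D$. Finally, the restriction of $\gamma$ to $I$ has transform $b/D$ exactly when $a\equiv b\pmod D$.
\end{proof}

Let $Y=B-A$, with $A,B\geqslant0$ independent and $\Phi_B=N_B/D_B$ rational as in \cite{BLMP}. Applying the lemma to $B$, with $\zeta$ the law of $-A$, shows that \Rp\ holds with
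\begin{equation}\label{BA}
D=D_B,\qquad N(s)\equiv N_B(s)\,\Phi_A(-s)\pmod{D}.
\end{equation}
In the same way, \Rm\ holds if $\Phi_A$ is rational and $V\geqslant0$.

The last lemma allows us to put $r=1$ when there is no killing.

\begin{lemma}\label{conv}
Suppose that {\rm(S$_2$)} holds and that $\EE V$ and $\EE|Y|$ are finite. Suppose also that \Rp\ or \Rm\ holds, with $\PP(Y\in I)>0$. Then $\sum_{k\geqslant0}\Pi_kY_k$ converges a.s. Its law $\pi$ satisfies $\pi P=\pi$ and has transform
\[
\Psi(s)=\EE\prod_{k=0}^\infty\Phi_Y(\Pi_ks),\qquad\re s=0.
\]
Moreover, $\sum_n\|\gamma P^n\|<\infty$ for every $\gamma\in\F$ with $\gamma(\RR)=0$.
\end{lemma}

\begin{proof}
Since $(V^\theta-1)/\theta\downarrow\log V$ as $\theta\downarrow0$, there is a $\theta\in(0,1]$ with $\varrho=\EE V^\theta<1$. Then $\EE\sum_k|\Pi_kY_k|^\theta<\infty$, so the series converges. Splitting off its first term gives $\pi P=\pi$, and conditioning on the $V_i$ gives $\Psi$.

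Let $q=\PP(Y\in I)$, and let $g$ be the density of $Y$ given $Y\in I$. It has bounded variation on $\RR$, so $\int|g(y+h)-g(y)|\,\dd y\leqslant C|h|^\theta$ for all $h$. Run the free process from $x$ and from $0$. Condition on $k$ being the last index below $n$ with $Y_k\in I$, on all $V_i$, and on all $Y_i$ with $i\neq k$. The two values of $X_n$ are then the same function of $Y_k+\Pi_{k+1}x$ and of $Y_k$, respectively, and $Y_k$ has density $g$. Therefore
\[
\|\delta_xP^n-\delta_0P^n\|\leqslant2(1-q)^n+C|x|^\theta\sum_{k=0}^{n-1}q(1-q)^{n-1-k}\varrho^{k+1}.
\]
The sum over $n$ is $O(1+|x|^\theta)$. Since $\gamma P^n=\int(\delta_xP^n-\delta_0P^n)\,\gamma(\dd x)$ and $|\gamma|$ has exponential tails, the last claim follows.
\end{proof}

\section{Model R$_+$: The case of a rational positive part}\label{sec3}

In this section the law of $V$ is arbitrary. For the transform $H$ of a measure, define
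\[
\Lambda H(s)=\EE\big(H^+(Vs);V<0\big)-\EE\big(H^-(Vs);V\geqslant0\big),\qquad\re s\leqslant0.
\]

\begin{theorem}\label{thP}
Suppose that \Rp\ holds, and let $r\in(0,1)$. Then
\begin{equation}\label{H}
U_W(r,s)=H^+(s),\quad\re s\geqslant0,\qquad\text{where}\quad H=\G_r\Big[\e^{-sw}+\frac{a(s)}{D(s)}\Big].
\end{equation}
The coefficients $a_0,\dots,a_d$ of $a$ are determined by the $d+1$ linear equations
\begin{gather}
H^+(0)=\frac1{1-r},\label{mass}\\
a(s)\equiv rN(s)\,\Lambda H(s)\pmod D.\label{congP}
\end{gather}
This system is non-singular.
\end{theorem}

To display the system, put $H_*=\G_r[\e^{-sw}]$ and $H_k=\G_r[s^k/D(s)]$. These functions and their two parts are given by \eqref{G} and \eqref{cauchy}. If the zeros $s_1,\dots,s_d$ of $D$ are simple, the equations read
\begin{align*}
\sum_{k=0}^da_kH_k^+(0)&=\frac1{1-r}-H_*^+(0),\\
\sum_{k=0}^da_k\big(s_j^k-rN(s_j)\,\Lambda H_k(s_j)\big)&=rN(s_j)\,\Lambda H_*(s_j),\qquad j=1,\dots,d.
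\end{align*}

\begin{proof}
Let $\gamma\in\F$ have transform $a/D$. Put $\sigma=\delta_w+\gamma$ and $\eta=\sigma G_r$. Then $\hat\eta=H$, $\sigma_-=0$ and $\eta=\sigma+r\eta P$. Lemma~\ref{key}(a) gives
\begin{equation}\label{defect}
\eta_+-r\eta_+Q-\delta_w=\gamma-r\eta J.
\end{equation}
The measure
\[
\zeta=\int\PP(Vx\in\cdot\,,V<0)\,\eta_+(\dd x)-\int\PP(Vx\in\cdot\,,V\geqslant0)\,\eta_-(\dd x)
\]
is concentrated on $(-\infty,0]$ and has transform $\Lambda H$. By \eqref{J}, its convolution with the law of $Y$ agrees with $\eta J$ on $(0,\infty)$. By Lemma~\ref{rat}, therefore, \eqref{congP} says that the measure \eqref{defect} is a multiple of $\delta_0$. Its total mass is $(1-r)H^+(0)-1$, so \eqref{mass} says that this mass is zero. The system is thus equivalent to
\[
\eta_+=\delta_w+r\eta_+Q.
\]
Since $r<1$, this means that $\eta_+=\sum_ir^i\delta_wQ^i$, which is \eqref{H}.

It remains to show that the system has exactly one solution. The homogeneous system is obtained by omitting $\e^{-sw}$ and replacing $1/(1-r)$ by $0$. For a solution of it, the same argument gives $\eta_+=r\eta_+Q$, and so $\eta_+=0$. Lemma~\ref{key}(b) then gives $\eta_-=0$. Hence $\gamma=\eta-r\eta P=0$, that is, $a=0$. As the system is square, it is non-singular.
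\end{proof}

We turn to the steady state, which can be found without a limit in $r$. Let $W$ denote the weak limit of $W_i$.

\begin{theorem}\label{thPS}
Suppose that \Rp\ holds.
\begin{enumerate}
\item Under {\rm(S$_1$)}, put $H=\G_1[a/D]$, with unknowns $a_0,\dots,a_d$.
\item Under {\rm(S$_2$)}, with $\EE V$ and $\EE|Y|$ finite, put $a_0=0$ and $H=c\Psi+\G_1[a/D]$, with unknowns $c,a_1,\dots,a_d$.
\end{enumerate}
In both cases the equation $H^+(0)=1$ and the congruence \eqref{congP} with $r=1$ form a non-singular linear system. For its solution, $\Phi_W(s)=H^+(s)$ for $\re s\geqslant0$.
\end{theorem}

\begin{proof}
The function $H$ is the transform of $\eta=\sum_n\gamma P^n$ in the first case, and of $\eta=c\pi+\sum_n\gamma P^n$ in the second. The series converge in norm, because $\PP(V\geqslant0)<1$ and by Lemma~\ref{conv}, respectively. In both cases $\eta=\gamma+\eta P$.

As in the previous proof, \eqref{congP} says that $\eta_+-\eta_+Q$ is a multiple of $\delta_0$. This measure has total mass zero, so $\eta_+=\eta_+Q^n$ for all $n$. Letting $n\to\infty$ and using Theorem~\ref{thStab}, we obtain $H^+(s)=H^+(0)\,\Phi_W(s)$. Hence any solution of the system gives $\Phi_W$.

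A solution of the homogeneous system has $\eta_+=0$. Since $\PP(V\leqslant1)>0$ in both cases, Lemma~\ref{key}(b) gives $\eta=0$. Then $\gamma=\eta-\eta P=0$, and in the second case also $c=0$.
\end{proof}

\begin{remark}
In Model I of \cite{BLMP} we have $P=0$, so $\G_r$ is the identity and $H^-=0$. The equation for $H^+(0)$ fixes $a_0$. By \eqref{BA}, for distinct poles the congruence becomes
\[
a(s_j)=rN_B(s_j)\,\Phi_A(-s_j)\,\EE H(Vs_j),\qquad j=1,\dots,d.
\]
For $r<1$ and $r=1$ these are the two systems discussed in \cite[Remark~2]{BLMP}. Both are therefore uniquely solvable. At a multiple pole the repeated equations must be replaced by derivatives, as in \eqref{congP}. In Model~II and in \cite{Huang}, our theorems remove both the restriction on $V$ and the rationality of $\Phi_A$.
\end{remark}

\begin{example}\label{exPower}
For power densities the series \eqref{G} can be summed. Let $S=(0,1)$ if $\alpha>0$, and $S=(1,\infty)$ if $\alpha<0$. Let $V$ have density $p|\alpha|v^{\alpha-1}$ on $S$, with the remaining mass $1-p$ placed arbitrarily on $(-\infty,0)$. On the event of survival, $(\Pi_1,\dots,\Pi_n)$ has density $(p|\alpha|)^nv_n^\alpha/(v_1\cdots v_n)$ on the sequences in $S$ that move monotonically away from $1$. Integrating out $v_1,\dots,v_{n-1}$ and summing over $n$, we find for $rp<1$
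\[
\G_r[L](s)=L(s)+rp|\alpha|\,\Phi_Y(s)\int_SL(vs)\,v^{\alpha-1}\exp\Big(rp\alpha\int_v^1\Phi_Y(us)\frac{\dd u}u\Big)\dd v.
\]
For $\alpha>0$ this covers the combination of Models I and III proposed in \cite[Section~6]{BLMP}. For $\alpha<0$ the multiplier has a Pareto tail, possibly with infinite mean.
\end{example}

\begin{example}
Let $B$ be exponential with rate $\mu$, let $A\geqslant0$ be arbitrary, and let $\PP(V<0)>0$. Then $D(s)=s+\mu$ and $N=q\mu$, with $q=\Phi_A(\mu)$. Put $E_0=\G_1[1]$, $E_1=\G_1[\mu/(\mu+s)]$ and $c_k=q\,\Lambda E_k(-\mu)$. For $H=b_0E_0+b_1E_1$ the congruence reads $b_1=b_0c_0+b_1c_1$. Hence
\[
\Phi_W(s)=\frac{(1-c_1)E_0^+(s)+c_0E_1^+(s)}{(1-c_1)E_0^+(0)+c_0E_1^+(0)}.
\]
The denominator is the determinant of the system, so it is not zero. For $V\equiv-v$ we get $\PP(W=0)=(1+v-q)/(1+v+vq)$, in agreement with \cite[Example~1]{BLMP}.
\end{example}

\section{Model R$_-$: The case of a rational negative part}\label{sec4}

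Now $V\geqslant0$, and the positive part of $Y$ is arbitrary. The source $\gamma$ lies on $(-\infty,0]$, and it can be chosen to cancel all mass below zero.

\begin{theorem}\label{thN}
Suppose that \Rm\ holds, and consider the congruence
\begin{equation}\label{congN}
a(s)\equiv-rN(s)\,\EE H^+(Vs)\pmod D,\qquad a(s)=\sum_{k=1}^da_ks^k.
\end{equation}
\begin{enumerate}
\item Let $r\in(0,1)$ and $H=\G_r[\e^{-sw}+a(s)/D(s)]$. Then \eqref{congN} is a non-singular system for $a_1,\dots,a_d$. For its solution, $H^-=0$ and $U_W(r,s)=H(s)$ for $\re s=0$.
\item Suppose that {\rm(S$_2$)} holds, that $\EE V$ and $\EE|Y|$ are finite, and that $\PP(Y<0)>0$. Let $r=1$ and $H=\Psi+\G_1[a/D]$. Then \eqref{congN} is again non-singular. For its solution, $H^-=0$ and $\Phi_W(s)=H(s)$ for $\re s=0$.
\end{enumerate}
\end{theorem}

If $\PP(Y<0)=0$ in the second part, there is no reflection and $\Phi_W=\Psi$.

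\begin{proof}
Let $\gamma\in\F$ have transform $a/D$. Then $\gamma(\RR)=0$, and $\gamma_+$ is a multiple of $\delta_0$. The measure $\eta$ with transform $H$ satisfies $\eta=\sigma+r\eta P$, where $\sigma=\delta_w+\gamma$ in the first part and $\sigma=\gamma$ in the second.

Apply Lemma~\ref{rat} with $\zeta=-r\int\PP(Vx\in\cdot\,)\,\eta_+(\dd x)$. It shows that \eqref{congN} is equivalent to $\sigma_-+r(\eta_+P)_-=0$. By Lemma~\ref{key}(b), any solution has $\eta_-=0$. Since $V\geqslant0$, it follows from \eqref{J} that $\eta J$ is then a multiple of $\delta_0$.

In the first part, Lemma~\ref{key}(a) now shows that $\eta-r\eta Q-\delta_w$ is a multiple of $\delta_0$. Its mass is zero, because $P$ is stochastic and so $(1-r)\eta(\RR)=\sigma(\RR)=1$. Hence $\eta=\sum_ir^i\delta_wQ^i$. In the second part we find in the same way that $\eta=\eta Q$. Here $\eta(\RR)=1$, so $\eta$ is the law of $W$ by Theorem~\ref{thStab}.

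In the homogeneous systems $\e^{-sw}$ and $\Psi$ are omitted. The same steps give $\eta=r\eta Q$ and $\eta(\RR)=0$. Thus $\eta=0$, where for $r=1$ we again use Theorem~\ref{thStab}. So $\gamma=0$, and both systems are non-singular.
\end{proof}

\begin{example}
Let $A$ be exponential with rate $\lambda$, and let $B\geqslant0$ and $V\geqslant0$ be arbitrary. Then $D(s)=\lambda-s$ and $N=\lambda\Phi_B(\lambda)$. With $H_*=\G_r[\e^{-sw}]$ and $H_1=\G_r[s/(\lambda-s)]$,
\[
U_W(r,s)=H_*(s)-\frac{r\Phi_B(\lambda)\,\EE H_*^+(\lambda V)}{1+r\Phi_B(\lambda)\,\EE H_1^+(\lambda V)}\,H_1(s),\qquad\re s=0.
\]
Model III of \cite{BLMP} is the case of uniform $V$, in which $\G_r$ is given by Example~\ref{exPower} with $\alpha=p=1$.
\end{example}

\section{The non-rational case}\label{sec5}

Fix $r\in(0,1)$. For $x\geqslant0$ let $F_x=(\G_r[\e^{-sx}])^+$, and let $K_r=rG_rJ$, regarded as a kernel on $[0,\infty)$. Both are built from the free process. By Lemma~\ref{key}(a), every measure $\sigma$ on $[0,\infty)$ satisfies
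\begin{equation}\label{fact}
(\sigma G_r)_+-r(\sigma G_r)_+Q=\sigma-\sigma K_r.
\end{equation}

Suppose first that the law of $Y$ has on $(0,\infty)$ a density $f\leqslant g$, where $g$ is positive, non-increasing and integrable. This holds for $Y=B-A$ with any $A\geqslant0$ if $B$ is, for instance, Pareto, Weibull, lognormal or uniform. Let $m(\dd y)=\delta_0(\dd y)+g(y)\,\dd y$ on $[0,\infty)$. By \eqref{J}, $|J(x,\cdot)|\leqslant m$ for every $x$. Hence $K_r(x,\dd y)=k(x,y)\,m(\dd y)$, with $k$ measurable and $|k|\leqslant r/(1-r)$. Define
\begin{align*}
\Delta&=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int\det\big[k(x_i,x_j)\big]_{i,j=1}^n\,\dd m^{\otimes n},\\
\Delta(x,y)&=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int\det\begin{bmatrix}k(x,y)&k(x,x_j)\\k(x_i,y)&k(x_i,x_j)\end{bmatrix}_{i,j=1}^n\dd m^{\otimes n}.
\end{align*}

\begin{theorem}\label{thF}
Under this density condition, and for every law of $V$, we have $\Delta\neq0$ and
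\[
U_W(r,s)=F_w(s)+\frac1\Delta\int\Delta(w,y)\,F_y(s)\,m(\dd y),\qquad\re s\geqslant0.
\]
\end{theorem}

\begin{proof}
We use Fredholm's theorems for a bounded kernel on a finite measure space; see \cite{GGK}. They state that both series converge, that
\[
\Delta(w,y)=\Delta\cdot k(w,y)+\int\Delta(w,x)\,k(x,y)\,m(\dd x),
\]
and that $\Delta=0$ only if $h(y)=\int h(x)k(x,y)\,m(\dd x)$ has a non-zero solution in $L^2(m)$.

For any solution $h$, the measure $\sigma=h\,m$ satisfies $\sigma=\sigma K_r$. Then $(\sigma G_r)_+=0$ by \eqref{fact}, and $\sigma G_r=0$ by Lemma~\ref{key}(b). So $\sigma=0$, which proves that $\Delta\neq0$.

The measure $\sigma=\delta_w+\Delta^{-1}\Delta(w,\cdot)\,m$ satisfies $\sigma-\sigma K_r=\delta_w$. By \eqref{fact}, $(\sigma G_r)_+=\sum_ir^i\delta_wQ^i$. Taking transforms gives the formula.
\end{proof}

In Theorems~\ref{thP} and~\ref{thN} the correction to $F_w$ is a combination of finitely many functions that do not depend on $w$. We now show that this forces rationality. No density is assumed. The result is an analogue of Kronecker's theorem on Hankel operators of finite rank, and of its extension to products of such operators in \cite{ACS}.

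\begin{theorem}\label{thC}
Suppose that $\PP(V<0)>0$, or that $V\not\equiv0$ takes finitely many values. The following are equivalent:
\begin{itemize}
\item[\rm(a)] \Rp\ or \Rm\ holds;
\item[\rm(b)] for each $r\in(0,1)$ the functions $U_W(r,\cdot)-F_w$, $w\geqslant0$, span a space of finite dimension.
\end{itemize}
In particular, if $V$ can be negative, a rational negative part of $Y$ cannot replace \Rp.
\end{theorem}

\begin{proof}
Theorems~\ref{thP} and~\ref{thN} show that (a) implies (b). Assume (b). Let $\rho_\pm$ be the law of $\pm Y$ restricted to $(0,\infty)$, viewed as a functional on $\mathcal D=C_c^\infty(0,\infty)$. It suffices to show that the distributional derivatives of $\rho_+$ span a finite-dimensional space, or, if $V\geqslant0$, that those of $\rho_-$ do. Indeed, the measure in question then solves a linear differential equation with constant coefficients. Its density is therefore an exponential polynomial, and by integrability the exponents have negative real parts.

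Let $\nu_w$ be the measure with transform $U_W(r,\cdot)-F_w$. By \eqref{fact}, $\delta_wK_r=\nu_w-r\nu_wQ$, so $K_r$ has finite rank for each $r$. For some $n$ this rank is less than $n$ for uncountably many $r$. Each determinant $\det[K_r\varphi_j(w_i)]_{i,j=1}^n$, with $\varphi_j\in\mathcal D$ and $w_i\geqslant0$, is analytic in $|r|<1$, and so vanishes identically. Now $K_r=rJ+r^2PJ+\cdots$. The lowest coefficient of the determinant shows that $\varphi\mapsto J\varphi|_{[0,\infty)}$ has finite rank on $\mathcal D$. If $V\geqslant0$ this map is zero, and the same argument shows that $\varphi\mapsto PJ\varphi|_{[0,\infty)}$ has finite rank.

For $\varphi\in\mathcal D$ put $\psi_\varphi(y)=\EE\varphi(Y-y)$, $y\geqslant0$. This function is integrable and smooth, with bounded derivatives.

\medskip\noindent\emph{Case i: $\PP(V<0)>0$.}
Let $Z$ have the law of $-V$ given $V<0$. By \eqref{J}, $J\varphi(w)=\PP(V<0)\,\EE\psi_\varphi(Zw)$. So on a subspace of $\mathcal D$ of finite codimension we have $\EE\psi_\varphi(Zw)=0$ for all $w\geqslant0$. Take $\varphi$ in this subspace. Then $\psi_\varphi(0)=0$, so the Mellin transform $M(z)=\int_0^\infty\psi_\varphi(y)y^{z-1}\dd y$ converges absolutely and is analytic in $|\re z|<1$. By Fubini's theorem, for real $t$,
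\[
0=\int_0^\infty\EE\psi_\varphi(Zw)\,w^{\ii t-1}\,\dd w=M(\ii t)\,\EE Z^{-\ii t}.
\]
The last factor is non-zero for small $t$. Hence $M\equiv0$, and so $\psi_\varphi\equiv0$. Differentiating at $0$ gives $\rho_+^{(j)}(\varphi)=0$ for all $j\geqslant0$. All derivatives of $\rho_+$ thus vanish on one subspace of finite codimension, and they span a finite-dimensional space.

\medskip\noindent\emph{Case ii: $V\geqslant0$ takes finitely many values.}
Let $u,v$ range over the positive values of $V$, and put $p_v=\PP(V=v)$ and
\[
h_\varphi(y)=\sum_vp_v\,\EE\big(\psi_\varphi(v(-Y-y));\,-Y>y\big),\qquad y\geqslant0.
\]
Then $h_\varphi\in L^1(0,\infty)$. Up to two terms of rank at most one, which come from $V=0$, we have $-PJ\varphi(w)=\sum_up_uh_\varphi(uw)$. The map $h\mapsto\sum_up_uh(u\,\cdot)$ is injective on $L^1(0,\infty)$. Indeed, on $\re z=1$ it multiplies the Mellin transform by $\sum_up_uu^{-z}$, whose zeros are isolated. Hence $\varphi\mapsto h_\varphi$ has finite rank.

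For $\chi\in\mathcal D$ we have $\int\chi h_\varphi=\sum_vp_vb_v(\chi,\varphi)$, where
\[
b_v(\chi,\varphi)=\int_0^\infty\EE\chi(-Y-z)\;\EE\varphi(Y-vz)\,\dd z.
\]
Integrating the $z$-derivative of this integrand gives
\begin{equation}\label{disp}
b_v(\chi',\varphi)+v\,b_v(\chi,\varphi')=\rho_-(\chi)\,\rho_+(\varphi).
\end{equation}
The bilinear form $\sum_vp_vv^jb_v$ has finite rank for $j=0$. The derivatives $\varphi'$ form a subspace of codimension one in $\mathcal D$, so \eqref{disp} extends this to every $j$ by induction. Inverting a Vandermonde matrix shows that each $b_v$ has finite rank.

Fix $v$ and write $b_v(\chi,\varphi)=\sum_i\alpha_i(\chi)\beta_i(\varphi)$, with the $\alpha_i$ linearly independent and the $\beta_i$ linearly independent. Then \eqref{disp} reads
\[
\sum_i\alpha_i'(\chi)\beta_i(\varphi)+v\sum_i\alpha_i(\chi)\beta_i'(\varphi)=-\rho_-(\chi)\,\rho_+(\varphi).
\]
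Suppose that $\rho_-$ lies in the span of the $\alpha_i$. If all $\alpha_i(\chi)$ vanish, this identity shows that all $\alpha_i'(\chi)$ vanish. So the span is closed under differentiation and contains every derivative of $\rho_-$. Otherwise there is a $\chi$ with all $\alpha_i(\chi)=0$ and $\rho_-(\chi)\neq0$. The identity then puts $\rho_+$ in the span of the $\beta_i$. By the same argument with $\chi$ and $\varphi$ interchanged, that span contains every derivative of $\rho_+$.
\end{proof}

\section{Discussion and concluding remarks}\label{sec6}

A rational positive part of $Y$ reduces \eqref{rec} to the free process and a non-singular finite linear system, whatever the multiplier. For $V\geqslant0$ a rational negative part does the same. In general the coefficients involve the series \eqref{G} and the integral \eqref{cauchy}, and we do not claim that these have elementary closed forms.

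Two questions remain open.
\begin{enumerate}
\item Does Theorem~\ref{thC} hold for non-negative multipliers with infinite support? The Vandermonde step in our proof needs finitely many values.
\item Is there a counterpart of Theorem~\ref{thF} when the positive part of $Y$ has a singular component? The kernel $K_r$ need not then be compact, as $V\equiv-1$ with constant $Y>0$ shows.
\end{enumerate}

\end{document}
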